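\documentclass[11pt]{amsart}

\usepackage{a4wide, amsmath, amssymb, amsthm, enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bbX}{\mathbb{X}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbM}{\mathbb{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\tr}{tr}

\title[Cover's theorem for controlled portfolios]{Cover's theorem for controlled portfolios: a proof by local expansion}
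\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Allan, Cuchiero, Liu and Pr\"omel that a universal portfolio built from controlled paths grows, on the appropriate time scale, as fast as the best portfolio of its class in hindsight. A wealth process is determined by a second order expansion of its increments, and this expansion is linear in the share holdings. It can therefore be averaged over the class, and carried from one num\'eraire to another, by direct calculation. The proof needs no rough It\^o formula, no associativity or Fubini theorem for rough integrals, and no theory of rough differential equations. We also recover the almost sure results for diffusion models, under weaker assumptions.
\end{abstract}

\maketitle

\section{Introduction}

Universal portfolio theory began with an observation of T.~Cover \cite{Cov91}. An investor who spreads her capital over all constantly rebalanced portfolios, and never moves money between them, achieves the long-run growth rate of the best of them. The reasoning has two steps. First, her wealth is the average of the individual wealths. Second, an average of exponentials is governed by the largest exponent. Jamshidian \cite{Jam92} carried this over to It\^o processes, and Wong \cite{Won15} to the functionally generated portfolios of Fernholz's stochastic portfolio theory \cite{Fer02}.

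In continuous time, and without a probabilistic model, wealth has to be defined by a pathwise integral. F\"ollmer's calculus \cite{Fol81} provides one for strategies of gradient type. It was used by Schied, Speiser and Voloshchenko \cite{SSV18} for the master formula, and by Cuchiero, Schachermayer and Wong \cite{CSW19} for Cover's theorem. Allan, Cuchiero, Liu and Pr\"omel \cite{ACLP23} removed the restriction to gradients by means of rough integration. Given a compact family $(\pi^x)_{x \in \cK}$ of controlled portfolios, with wealth $V^{\pi^x}$ relative to the market, and a prior $m$ of full support, they proved that the universal portfolio $\pi^m$ satisfies
\begin{equation}\label{eq:intro main}
  \lim_{T \to \infty} \frac{1}{\lambda(T)} \Big( \sup_{x \in \cK} \log V^{\pi^x}_T - \log V^{\pi^m}_T \Big) = 0,
\end{equation}
where the clock $\lambda(T) \to \infty$ is a Lipschitz constant of $x \mapsto \log V^{\pi^x}_T$. For portfolios given by smooth functions of the market weights they found explicit clocks. These are Theorems~4.9 and~4.12 of \cite{ACLP23}, whose numbering we take from the arXiv version.

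The difficulty lies in Cover's first step, that is, in the identity
\begin{equation}\label{eq:intro mixture}
  V^{\pi^m} = \int_{\cK} V^{\pi^x} \, m(\mathrm{d}x),
\end{equation}
and in expressing relative wealth through the market weights. For this purpose \cite{ACLP23} builds a rough counterpart of stochastic calculus. It comprises an It\^o formula, associativity of the integral, consistency of integration under a change of rough path, a Fubini theorem for Bochner integrals of controlled paths, and rules for brackets of integrals (see 2.10, A.2, A.4, A.6, B.1 and B.2 there). It also draws on uniqueness for rough differential equations and on continuity of the It\^o--Lyons map. Han and Schied \cite{HS25} have since given a simple proof of \eqref{eq:intro mixture} for constantly rebalanced portfolios, using the It\^o formula, associativity and uniqueness in F\"ollmer's calculus. Universal portfolios in other pathwise frameworks appear in \cite{ALP24} and \cite{Chi24}. We know of no second proof of \eqref{eq:intro main} for controlled portfolios.

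The purpose of this note is to prove \eqref{eq:intro main}, in full generality, without that calculus. We use a single relation between a wealth $U$, share holdings $H$ and a rough price path $(X,\bbX)$:
\begin{equation}\label{eq:intro expansion}
  U_t - U_s = H_s \cdot (X_t - X_s) + \tr(H'_s \bbX_{s,t}) + \text{a negligible remainder}.
\end{equation}
The argument runs as follows.

\begin{itemize}
  \item A Taylor expansion of the exponential function shows that \eqref{eq:intro expansion} characterizes wealth (Lemma~\ref{lem:key}).
  \item Multiplying \eqref{eq:intro expansion} by the total capitalization changes the num\'eraire (Proposition~\ref{prop:numeraire}).
  \item Integrating \eqref{eq:intro expansion} against $m$, for fixed $s$ and $t$, gives \eqref{eq:intro mixture} (Proposition~\ref{prop:mixture}). Cover's second step then gives Theorems~\ref{thm:cover} and~\ref{thm:functional}, which contain Theorems~4.9 and~4.12 of \cite{ACLP23}.
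\end{itemize}

The only results on rough paths quoted in this proof are those which make the statement meaningful: the existence of rough integrals with their basic estimate, and their description as limits of left-point sums. As a supplement we recover the probabilistic Theorem~5.4 of \cite{ACLP23}, without its $C^3$ condition on the coefficients and without its integrable lower bound on the growth rate.

Describing solutions of rough equations by a local expansion is Davie's idea \cite{Dav08}, and Lemma~\ref{lem:key} is an elementary linear instance of it. Linearity of the wealth equation is also the reason for \eqref{eq:intro mixture} in \cite{ACLP23} and \cite{HS25}. Our contribution is to use this linearity on the expansion itself, so that no integral ever has to be transformed. The second step is the usual one; see \cite{Cov91, CSW19, ACLP23}. The estimate behind the explicit clocks, and the use of unit time intervals for diffusions, follow \cite{ACLP23}.

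\medskip

\noindent\textbf{Outline:} Section~\ref{sec:rough} fixes the setting. Section~\ref{sec:wealth} characterizes wealth processes, and Section~\ref{sec:cover} proves the main theorem. Diffusion models are treated in Section~\ref{sec:diffusion} and, for priors on square integrable functions, in Appendix~\ref{sec:L2}.

\section{Rough integration and price paths}\label{sec:rough}

In this section we recall the objects which occur in the main theorem.

\subsection{Notation}

Fix $p \in (2,3)$ and $q \geq p$ with $\gamma := 2/p + 1/q > 1$, and let $1/r := 1/p + 1/q$. Note that $2/p \geq 1/r$ and $3/p \geq \gamma$. Vectors are columns, $u \cdot v$ is the inner product, $uv$ and $u/v$ are taken componentwise, and $\1 = (1,\ldots,1)^\top$. For a path $Z$ we write $Z_{s,t} := Z_t - Z_s$. For increments, or any other two-parameter function $R$, we set $\|R\|_{a,[s,t]}^a := \sup_{\cP} \sum_{[u,v] \in \cP} |R_{u,v}|^a$, the supremum being over partitions of $[s,t]$.

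Paths are defined on $[0,\infty)$, and regularity statements refer to an arbitrary fixed interval $[0,T]$. A \emph{control} is a finite function $\omega \geq 0$ with $\omega(s,u) + \omega(u,t) \leq \omega(s,t)$ for $0 \leq s \leq u \leq t \leq T$. We write
\begin{equation*}
  R_{s,t} = O(\omega^a) \quad \text{if } |R_{s,t}| \leq \omega(s,t)^a \text{ for some control } \omega \text{ and all } s \leq t.
\end{equation*}
Controls are bounded, and their sums and positive multiples are controls. Hence such terms may be added, bounded factors may be absorbed, exponents may be lowered, and exponents add under multiplication. We write
\begin{equation*}
  R_{s,t} \simeq \widetilde R_{s,t} \quad \text{if} \quad R_{s,t} - \widetilde R_{s,t} = O(\omega^\gamma).
\end{equation*}
An estimate depending on a parameter is \emph{uniform} if one control serves for all values of the parameter. If $R$ is continuous and $R_{s,t} \simeq 0$, then, as the mesh of $\cP$ tends to zero,
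\begin{equation}\label{eq:negligible}
  \sum_{[u,v] \in \cP} |R_{u,v}| \leq \omega(0,T) \max_{[u,v] \in \cP} |R_{u,v}|^{1 - 1/\gamma} \longrightarrow 0.
\end{equation}
In particular, \emph{a continuous path $Z$ with $Z_{s,t} \simeq 0$ is constant.}

\subsection{Rough paths and controlled paths}

The following notions are standard; see \cite{Gub04, FH20}.

\begin{definition}
A \emph{rough path} $\bX = (X,\bbX)$ consists of a continuous path $X$ in $\R^d$ and a continuous two-parameter function $\bbX$ with values in $\R^{d \times d}$, such that
\begin{equation*}
  X_{s,t} = O(\omega^{1/p}), \qquad \bbX_{s,t} = O(\omega^{2/p}), \qquad \bbX_{s,t} = \bbX_{s,u} + \bbX_{u,t} + X_{s,u} X_{u,t}^\top.
\end{equation*}
By the last identity (Chen's relation), $[\bX]_{s,t} := X_{s,t} X_{s,t}^\top - \bbX_{s,t} - \bbX_{s,t}^\top$ is the increment of a path $[\bX]$, called the \emph{bracket}.
\end{definition}

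\begin{definition}
A continuous path $Y$ in $\R^k$ is \emph{$X$-controlled}, with derivative a continuous path $Y'$ in $\R^{k \times d}$, if
\begin{equation}\label{eq:controlled}
  Y'_{s,t} = O(\omega^{1/q}) \qquad \text{and} \qquad R^Y_{s,t} := Y_{s,t} - Y'_s X_{s,t} = O(\omega^{1/r}).
\end{equation}
A family $(Y^x)$, indexed by a measurable space, is \emph{uniformly controlled} if \eqref{eq:controlled} holds uniformly in $x$, and $(Y^x_t, (Y^x)'_t)$ is measurable in $x$ for every $t$ and bounded in $x$ for $t = 0$.
\end{definition}

It follows that $Y$ and $Y'$ are bounded and that $Y_{s,t} = O(\omega^{1/p})$, uniformly in the case of a family. We shall use the \emph{chain rule}: if $f$ is $C^2$ near a compact convex set containing the values of $Y$, then
\begin{equation*}
  f(Y)_{s,t} = \D f(Y_s) Y_{s,t} + O(\omega^{2/p}) = \D f(Y_s) Y'_s X_{s,t} + O(\omega^{1/r}),
\end{equation*}
so $f(Y)$ is controlled with derivative $\D f(Y) Y'$, again uniformly. This covers products and quotients.

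We quote two classical facts, which go back to \cite{Gub04}. For the versions with controls see \cite[Section~2]{FZ18} and \cite[Theorem~4.9]{PP16}.

\begin{theorem}\label{thm:classical}
\begin{enumerate}[(i)]
  \item Let $\Xi$ be continuous, with $|\Xi_{s,t} - \Xi_{s,u} - \Xi_{u,t}| \leq \omega(s,t)^\gamma$ for a continuous control $\omega$ and all $s \leq u \leq t$. As the mesh vanishes, the sums $\sum \Xi_{u,v}$ over partitions of $[0,t]$ converge to a limit $\cI_t$. The path $\cI$ is continuous, and $\cI_{s,t} \simeq \Xi_{s,t}$.
  \item Let $\bX$ be a rough path and $Y$ an $X$-controlled path in $\R^d$. The sums of $Y_u \cdot X_{u,v} + \tr(Y'_u \bbX_{u,v})$ converge in the same sense to a continuous path $\int_0^\cdot Y \dd \bX$, and, with $C = C(p,q)$,
  \begin{equation}\label{eq:rough estimate}
  \begin{split}
    &\Big| \int_s^t Y \dd \bX - Y_s \cdot X_{s,t} - \tr(Y'_s \bbX_{s,t}) \Big| \\
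    &\qquad \leq C \big( \|R^Y\|_{r,[s,t]} \|X\|_{p,[s,t]} + \|Y'\|_{q,[s,t]} \|\bbX\|_{p/2,[s,t]} \big) = O(\omega^\gamma).
  \end{split}
  \end{equation}
\end{enumerate}
\end{theorem}

\subsection{Prices and market weights}

As in \cite{ACLP23}, the price path $S \colon [0,\infty) \to (0,\infty)^d$ is continuous and has Property (RIE) of \cite{PP16}. That is, there are partitions $\cP^n$ of $[0,\infty)$, with mesh vanishing on compacts, such that on each $[0,T]$:
\begin{itemize}
  \item the sums $\cI^n_t := \sum_{[u,v] \in \cP^n} S_u S_{u \wedge t, v \wedge t}^\top$ converge uniformly to a limit $\cI_t$;
  \item $S_{s,t} = O(\omega^{1/p})$, and $\cI^n_{s,t} - S_s S_{s,t}^\top = O(\omega^{2/p})$ for $s,t \in \cP^n \cup \{T\}$, uniformly in $n$.
\end{itemize}
With $\bbS_{s,t} := \cI_{s,t} - S_s S_{s,t}^\top$, the pair $\bS = (S,\bbS)$ is then a rough path, and $\int Y \dd \bS$ is the limit of the left-point sums $\sum Y_u \cdot S_{u,v}$ along $\cP^n$; see \cite[Theorem~4.19]{PP16}. Thus the integral does not depend on the choice of $Y'$. Summation by parts shows that $[\bS]$ is the limit of the sums $\sum S_{u,v} S_{u,v}^\top$, so its increments are positive semidefinite.

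The total capitalization, the market weights, and the Jacobian of the weights as a function of the prices are
\begin{equation*}
  \Sigma := \1 \cdot S, \qquad \mu := S/\Sigma, \qquad J := (\mathrm{Id} - \mu \1^\top)/\Sigma.
\end{equation*}
Since $\mu_{s,t} = J_s S_{s,t} + O(\omega^{2/p})$, a $\mu$-controlled path with derivative $Y'$ is $S$-controlled with derivative $Y'J$.

The clocks of \cite{ACLP23} involve the canonical lift $A_{s,t} := \int_s^t \mu \dd \mu^\top - \mu_s \mu_{s,t}^\top$. The integral here is defined by Theorem~\ref{thm:classical}(i) with $\Xi_{s,t} = \mu_s \mu_{s,t}^\top + J_s \bbS_{s,t} J_s^\top$. This is legitimate because
\begin{equation*}
  \Xi_{s,t} - \Xi_{s,u} - \Xi_{u,t} = \big( J_s S_{s,u} (J_s S_{u,t})^\top - \mu_{s,u} \mu_{u,t}^\top \big) + \big( J_s \bbS_{u,t} J_s^\top - J_u \bbS_{u,t} J_u^\top \big)
\end{equation*}
is at most a multiple of $(\|S\|_{p,[s,t]}^p + \|\bbS\|_{p/2,[s,t]}^{p/2})^{3/p}$. So $\bmu = (\mu,A)$ is a rough path, and
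\begin{equation}\label{eq:lift}
  A_{s,t} \simeq J_s \bbS_{s,t} J_s^\top, \qquad [\bmu]_{s,t} \simeq J_s [\bS]_{s,t} J_s^\top.
\end{equation}
By \eqref{eq:negligible}, the increments of $[\bmu]$ are also positive semidefinite.

From now on $\bX$ is either $\bS$ or $\bmu$. The variation of $[\bX]$ is bounded by the control $\tr [\bX]_{s,t}$. As $1 + 1/q > \gamma$, the Stieltjes integral of a continuous matrix-valued path $Q$ satisfies
\begin{equation}\label{eq:stieltjes}
  \int_s^t \tr(Q \dd [\bX]) \simeq \tr(Q_s [\bX]_{s,t}) \qquad \text{whenever} \quad Q_{s,t} = O(\omega^{1/q}).
\end{equation}

\section{Wealth processes and their local expansion}\label{sec:wealth}

For an $X$-controlled path $\theta$ in $\R^d$, put
\begin{equation*}
  \cE^X(\theta)_t := \exp \Big( \int_0^t \theta \dd \bX - \frac12 \int_0^t \tr(\theta \theta^\top \dd [\bX]) \Big).
\end{equation*}
Following \cite[Section~3]{ACLP23}, a \emph{portfolio} is an $S$-controlled path $\pi$ with $\1 \cdot \pi = 1$; short positions are allowed. Its \emph{wealth} and \emph{relative wealth} are
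\begin{equation*}
  W^\pi := \cE^S(\pi/S) \qquad \text{and} \qquad V^\pi := W^\pi / W^\mu.
\end{equation*}

\subsection{A characterization of wealth}

For a real path $U$ and an $X$-controlled path $H$, consider the relation
\begin{equation}\label{eq:star}
  U_{s,t} \simeq H_s \cdot X_{s,t} + \tr(H'_s \bbX_{s,t}). \tag{$*$}
\end{equation}

\begin{lemma}\label{lem:key}
\begin{enumerate}[(i)]
  \item If $\theta$ is controlled, then $U := \cE^X(\theta)$ and $H := U\theta$ are controlled, $U' = H^\top$, and \eqref{eq:star} holds. If $\theta$ runs through a uniformly controlled family, then so do $U$ and $H$, and \eqref{eq:star} holds uniformly.
  \item Conversely, let $U$ be continuous and positive, let $H$ be controlled, and suppose that \eqref{eq:star} holds. Then $H/U$ is controlled and $U = U_0 \, \cE^X(H/U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a controlled path $\theta$, abbreviate
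\begin{equation*}
  y := \theta_s \cdot X_{s,t} = O(\omega^{1/p}), \qquad z := \tr \big( (\theta'_s + \theta_s \theta_s^\top) \bbX_{s,t} \big) = O(\omega^{2/p}).
\end{equation*}

(i) By \eqref{eq:rough estimate}, \eqref{eq:stieltjes} and the definition of the bracket,
\begin{equation*}
  \log (U_t/U_s) \simeq y + \tr(\theta'_s \bbX_{s,t}) - \tfrac12 \theta_s^\top [\bX]_{s,t} \theta_s = y + z - \tfrac12 y^2.
\end{equation*}
In particular $\log U$ is bounded. Expand the exponential to second order. The terms in $y^2$ cancel, and the remaining terms beyond $1 + y + z$ are $O(\omega^{3/p})$. Therefore
\begin{equation}\label{eq:return}
  U_t/U_s \simeq 1 + y + z.
\end{equation}
This gives $U_{s,t} = U_s \theta_s \cdot X_{s,t} + O(\omega^{2/p})$, so $U$ is controlled with $U' = U \theta^\top$. By the chain rule, $H$ is controlled with $H' = U(\theta' + \theta \theta^\top)$. Multiplying \eqref{eq:return} by $U_s$ now gives \eqref{eq:star}.

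All these estimates depend on $\theta$ only through the control in \eqref{eq:controlled} and a bound for $|\theta_0| + |\theta'_0|$, so they are uniform over a uniformly controlled family. Moreover $\log U_t$ is measurable in the parameter, being a limit of Riemann sums.

(ii) By \eqref{eq:star}, $U$ is controlled with $U' = H^\top$. So $\theta := H/U$ is controlled with $\theta' = H'/U - \theta \theta^\top$, and \eqref{eq:star} divided by $U_s$ is exactly \eqref{eq:return}. By (i), the path $\widetilde U := \cE^X(\theta)$ satisfies \eqref{eq:return} as well. Hence
\begin{equation*}
  (U/\widetilde U)_{s,t} = \frac{U_s}{\widetilde U_t} \Big( \frac{U_t}{U_s} - \frac{\widetilde U_t}{\widetilde U_s} \Big) \simeq 0,
\end{equation*}
and $U/\widetilde U$ is constant by \eqref{eq:negligible}.
\end{proof}

\subsection{Relative wealth}

To a $\mu$-controlled path $\theta$ we associate the portfolio
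\begin{equation*}
  \Pi(\theta) := \mu \big( \theta + (1 - \mu \cdot \theta) \1 \big).
\end{equation*}
Every $\mu$-controlled portfolio arises in this way, since $\pi = \Pi(\pi/\mu)$. For such portfolios the next result is the formula of \cite[Proposition~3.9]{ACLP23}. The proof imitates the familiar change of num\'eraire over one trading period.

\begin{proposition}\label{prop:numeraire}
For every $\mu$-controlled path $\theta$ we have $V^{\Pi(\theta)} = \cE^\mu(\theta)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:key}(i), $U := \cE^\mu(\theta)$ and $G := U\theta$ satisfy \eqref{eq:star} with respect to $\bmu$. Put
\begin{equation*}
  H := G + (U - \mu \cdot G) \1.
\end{equation*}
Since $U' = G^\top$, the derivative of $H$ with respect to $\mu$ is $G' - \1 \mu^\top G' = \Sigma J^\top G'$. Its derivative with respect to $S$ is therefore $H' := \Sigma J^\top G' J$. We use \eqref{eq:lift}, the relation $\Sigma_{s,t} A_{s,t} \simeq 0$, and the identity $\Sigma_t \mu_{s,t} = S_{s,t} - \Sigma_{s,t} \mu_s$, to obtain
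\begin{align*}
  (\Sigma U)_{s,t} &= U_s \Sigma_{s,t} + \Sigma_t U_{s,t} \\
  &\simeq U_s \Sigma_{s,t} + G_s \cdot (S_{s,t} - \Sigma_{s,t} \mu_s) + \Sigma_s \tr(G'_s J_s \bbS_{s,t} J_s^\top) \\
  &= H_s \cdot S_{s,t} + \tr(H'_s \bbS_{s,t}).
\end{align*}
This is \eqref{eq:star} for $\Sigma U$ and $H$, with respect to $\bS$. As $H/(\Sigma U) = \Pi(\theta)/S$, Lemma~\ref{lem:key}(ii) gives $W^{\Pi(\theta)} = \Sigma U/\Sigma_0$. The case $\theta = 0$ reads $W^\mu = \Sigma/\Sigma_0$, and the claim follows by division.
\end{proof}

\begin{remark}
Although we do not need it, the master formula \cite[Theorem~3.11]{ACLP23} follows too. Let $\Phi > 0$ be of class $C^{p+\varepsilon}$, where we may assume $p + \varepsilon \leq 3$, and take $q = p/(p + \varepsilon - 2)$. Put $g = \log \Phi$. By Taylor's formula, $\theta = \nabla g(\mu)$ is controlled with the symmetric derivative $\theta' = \D^2 g(\mu)$, and
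\begin{equation*}
  g(\mu)_{s,t} \simeq \theta_s \cdot \mu_{s,t} + \tfrac12 \mu_{s,t}^\top \theta'_s \mu_{s,t} = \theta_s \cdot \mu_{s,t} + \tr(\theta'_s A_{s,t}) + \tfrac12 \tr(\theta'_s [\bmu]_{s,t}).
\end{equation*}
By \eqref{eq:negligible}, \eqref{eq:rough estimate} and \eqref{eq:stieltjes}, the path $g(\mu) - \int \theta \dd \bmu - \frac12 \int \tr(\theta' \dd [\bmu])$ is constant. Since $\theta' + \theta \theta^\top = (\D^2 \Phi/\Phi)(\mu)$, we conclude that
\begin{equation*}
  \log V^{\Pi(\theta)}_t = \log \frac{\Phi(\mu_t)}{\Phi(\mu_0)} - \frac12 \int_0^t \frac{\tr(\D^2 \Phi(\mu) \dd [\bmu])}{\Phi(\mu)}.
\end{equation*}
\end{remark}

\section{Universal portfolios and their asymptotic growth}\label{sec:cover}

Let $(\theta^x)_{x \in \cK}$ be a uniformly $\mu$-controlled family, and write $\pi^x := \Pi(\theta^x)$ and $V^x := V^{\pi^x}$. Given a probability measure $m$ on $\cK$, the \emph{universal portfolio} and the \emph{best wealth in hindsight} are
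\begin{equation}\label{eq:universal}
  \pi^m_t := \frac{\int \pi^x_t V^x_t \, m(\mathrm{d}x)}{\int V^x_t \, m(\mathrm{d}x)} \qquad \text{and} \qquad V^*_t := \sup_{x \in \cK} V^x_t.
\end{equation}
All integrals against $m$ are ordinary Lebesgue integrals, taken at fixed times.

\subsection{The wealth of the universal portfolio}

\begin{proposition}\label{prop:mixture}
The path $\pi^m$ is a $\mu$-controlled portfolio, and $V^{\pi^m}_t = \int V^x_t \, m(\mathrm{d}x)$ for all $t \geq 0$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:numeraire} and Lemma~\ref{lem:key}(i), the paths $V^x$ and $H^x := V^x \theta^x$ are uniformly controlled and satisfy \eqref{eq:star} uniformly. Let $U$, $H$ and $H'$ be the $m$-averages of $V^x$, $H^x$ and $(H^x)'$. They are continuous by dominated convergence, $U$ is positive, and $U_0 = 1$.

Conditions \eqref{eq:controlled} and \eqref{eq:star} bound linear expressions in $(V^x, H^x, (H^x)')$ by quantities which do not depend on $x$. They therefore hold for the averages. By Lemma~\ref{lem:key}(ii) and Proposition~\ref{prop:numeraire}, $H/U$ is controlled and $U = \cE^\mu(H/U) = V^{\Pi(H/U)}$. Finally $\Pi(H/U) = \pi^m$, because $\Pi(\theta)_t$ is an affine function of $\theta_t$.
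\end{proof}

\subsection{Cover's theorem}

\begin{theorem}\label{thm:cover}
Let $(\cK,d_{\cK})$ be a totally bounded metric space, $m$ a Borel probability measure on $\cK$ with full support, and $(\theta^x)_{x \in \cK}$ a uniformly $\mu$-controlled family. Suppose that, for a constant $C$ and a nonnegative function $\lambda$,
\begin{equation}\label{eq:lipschitz}
  |\log V^x_T - \log V^y_T| \leq C \lambda(T) \, d_{\cK}(x,y), \qquad x,y \in \cK, \quad T > 0.
\end{equation}
Then for every $\eta > 0$ there is a $\delta > 0$, depending only on $\eta$ and $(\cK,d_{\cK},m)$, such that
\begin{equation}\label{eq:regret}
  0 \leq \log V^*_T - \log V^{\pi^m}_T \leq C \eta \lambda(T) + \log(1/\delta), \qquad T > 0.
\end{equation}
In particular, if $\lambda(T) \to \infty$, then
\begin{equation}\label{eq:cover}
  \lim_{T \to \infty} \frac{1}{\lambda(T)} \big( \log V^*_T - \log V^{\pi^m}_T \big) = 0.
\end{equation}
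\end{theorem}

\begin{proof}
Cover $\cK$ by finitely many open balls of radius $\eta/2$, and let $\delta > 0$ be the least of their masses. Any $x \in \cK$ lies in one of these balls, and $V^y_T \geq e^{-C \eta \lambda(T)} V^x_T$ for every $y$ in that ball. By Proposition~\ref{prop:mixture},
\begin{equation*}
  V^*_T \geq V^{\pi^m}_T = \int V^y_T \, m(\mathrm{d}y) \geq \delta e^{-C \eta \lambda(T)} V^x_T.
\end{equation*}
Taking the supremum over $x$ gives \eqref{eq:regret}. Divide by $\lambda(T)$, let $T \to \infty$, and then let $\eta \to 0$.
\end{proof}

\begin{remark}
This contains \cite[Theorem~4.9]{ACLP23}. There $\cK$ is compact, \eqref{eq:lipschitz} is likewise a hypothesis, and $x \mapsto \pi^x$ is a continuous injection into a set $\mathcal{A}^{M,q}(c_\mu)$ of $\mu$-controlled portfolios. For every member of this set, $\theta = \pi/\mu$ satisfies $|\theta_0| + |\theta'_0| \leq M$ and \eqref{eq:controlled} with the fixed control $c_\mu$. Convergence in its metric implies convergence of $\theta_0$, $\theta'_0$, $\theta'_{0,t}$ and $R^\theta_{0,t}$, hence of $(\theta_t,\theta'_t)$, for every $t$. So the family $\theta^x = \pi^x/\mu$ is uniformly controlled, and Theorem~\ref{thm:cover} applies.
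\end{remark}

\subsection{Functionally controlled portfolios}\label{subsec:functional}

Fix $\alpha \in (0,1]$ and $K > 0$. Let $\cK = C^{2+\alpha,K}$ be the set of $\R^d$-valued functions $F$ on the closed unit simplex with $\|F\|_{C^{2+\alpha}} \leq K$, equipped with the $C^2$-distance. It is totally bounded by the Arzel\`a--Ascoli theorem. For any $F \in C^2$, the path $\theta^F := F(\mu)$, with derivative $\D F(\mu)$, satisfies
\begin{equation}\label{eq:taylor}
  |(\theta^F)'_{s,t}| \leq C \|F\|_{C^2} |\mu_{s,t}|, \qquad |R^{\theta^F}_{s,t}| \leq C \|F\|_{C^2} |\mu_{s,t}|^2.
\end{equation}
Thus $(\theta^F)_{F \in \cK}$ is uniformly controlled. The portfolios $\pi^F = \Pi(F(\mu))$ are the \emph{functionally controlled portfolios} of \cite{ACLP23}. Set
\begin{equation*}
  \Lambda(s,t) := \big( 1 + \|\mu\|_{p,[s,t]}^2 \big) \big( \|\mu\|_{p,[s,t]} + \|A\|_{p/2,[s,t]} + \tr [\bmu]_{s,t} \big).
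\end{equation*}

\begin{theorem}\label{thm:functional}
Let $m$ have full support in $C^{2+\alpha,K}$, and let $\lambda$ be either of the clocks
\begin{equation*}
  \lambda(T) = \Lambda(0,T) \qquad \text{or} \qquad \lambda(T) = \sum_{k=0}^{\lceil T \rceil - 1} \Lambda(k,k+1).
\end{equation*}
Then \eqref{eq:regret} holds with $C = C(p,d,K)$. If $\lambda(T) \to \infty$, then \eqref{eq:cover} holds.
\end{theorem}

\begin{proof}
We only have to check \eqref{eq:lipschitz}. For $F, \widetilde F \in \cK$, Proposition~\ref{prop:numeraire} gives
\begin{equation*}
  \big( \log V^F - \log V^{\widetilde F} \big)_{s,t} = \int_s^t \theta^{F - \widetilde F} \dd \bmu - \frac12 \int_s^t \tr \big( \theta^{F - \widetilde F} (\theta^{F + \widetilde F})^\top \dd [\bmu] \big).
\end{equation*}
Write $a_1 = \|\mu\|_{p,[s,t]}$ and $a_2 = \|A\|_{p/2,[s,t]}$. By \eqref{eq:taylor} and \eqref{eq:rough estimate}, the latter with $q = p$, the first integral has modulus at most $C \|F - \widetilde F\|_{C^2} (a_1 + a_2 + a_1^3 + a_1 a_2)$. The second has modulus at most $2K \|F - \widetilde F\|_\infty \tr [\bmu]_{s,t}$. The left-hand side is therefore bounded by $C \|F - \widetilde F\|_{C^2} \Lambda(s,t)$. For the first clock take $[s,t] = [0,T]$. For the second, sum over the intervals $[k,(k+1) \wedge T]$.
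\end{proof}

This is \cite[Theorem~4.12]{ACLP23}, and the proof of the main result is complete.

\section{Universal portfolios in diffusion models}\label{sec:diffusion}

We now apply the pathwise bound \eqref{eq:regret} in the probabilistic setting of \cite[Section~5]{ACLP23}.

\subsection{The model}

Let $S = \mu$ be a process in the open simplex with
\begin{equation*}
  \mathrm{d} \mu_t = c(\mu_t) b(\mu_t) \dd t + \sqrt{c(\mu_t)} \dd B_t,
\end{equation*}
where $B$ is a Brownian motion for a filtration $(\mathcal{F}_t)$. The function $c$ is continuous on the closed simplex, has positive semidefinite symmetric values, and satisfies $c \1 = 0$. The function $b$ is Borel, and $\int_0^T (b^\top c b)(\mu_t) \dd t < \infty$ almost surely for all $T$.

Almost every path has Property (RIE) along partitions formed by stopping times; see \cite[Proposition~2.7 and Remark~4.16]{PP16} and \cite[Section~4]{ALP24}. Rough and It\^o integrals of adapted controlled paths then agree, as both are limits of the same left-point sums. In particular $\bbS$ is the iterated It\^o integral of $\mu$. Since $J_s \bbS_{s,t} J_s^\top = \bbS_{s,t}$ here, we have $A = \bbS$ and $[\bmu] = \int c(\mu) \dd t$. For adapted $\pi$, the process $V^\pi$ is thus the stochastic exponential of $\int (\pi/\mu) \cdot \mathrm{d} \mu$, and this defines $V^\pi$ also when $\pi$ is not controlled.

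The log-optimal portfolio is $\Pi(b(\mu))$. Its relative wealth $\widehat V$ satisfies
\begin{equation*}
  \log \widehat V_T = \int_0^T (\sqrt{c} \, b)(\mu) \cdot \mathrm{d} B + \frac12 \int_0^T (b^\top c b)(\mu) \dd t.
\end{equation*}
Completing the square gives the classical num\'eraire property (see \cite{KK07}):
\begin{equation}\label{eq:ratio}
  \frac{V^\pi_T}{\widehat V_T} = \exp \Big( \int_0^T h \cdot \mathrm{d} B - \frac12 \int_0^T |h|^2 \dd t \Big), \qquad h := \sqrt{c(\mu)} \Big( \frac{\pi}{\mu} - b(\mu) \Big).
\end{equation}
We also recall the strong law for a continuous local martingale $N$: if $\langle N \rangle_T = O(T)$ almost surely, then $N_T = o(T)$ almost surely. Together with the ergodic theorem it shows that, if $\mu$ is stationary and ergodic with marginal law $\rho$, and $b \in L^2(\rho)$, then
\begin{equation}\label{eq:Lhat}
  \lim_{T \to \infty} \frac1T \log \widehat V_T = \widehat L := \frac12 \int b^\top c b \dd \rho \qquad \text{a.s.}
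\end{equation}

\subsection{Comparison of the growth rates}

The next theorem contains parts (ii) and (iii) of \cite[Theorem~5.4]{ACLP23}, where $b$ and $\sqrt{c}$ are assumed to be of class $C^3$.

\begin{theorem}\label{thm:diffusion}
Let $m$ have full support in $C^{2+\alpha,K}$, and form $\pi^m$ and $V^*$ from the family of Section~\ref{subsec:functional}.
\begin{enumerate}[(i)]
  \item If the drift $cb$ is bounded, then $\frac1T (\log V^*_T - \log V^{\pi^m}_T) \to 0$ almost surely.
  \item If $\mu$ is stationary and ergodic and $b \in C^{2+\alpha,K}$, then $\frac1T \log V^{\pi^m}_T$, $\frac1T \log V^*_T$ and $\frac1T \log \widehat V_T$ all converge to $\widehat L$ almost surely.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Put $\Lambda_k := \Lambda(k,k+1)$. By Theorem~\ref{thm:functional}, it suffices to show that $\sum_{k < n} \Lambda_k = O(n)$ almost surely. Write $\mu = \mu_0 + M + D$, with martingale part $M$ and drift $D$, and let $\bbM$ be the iterated Stratonovich integral of $M$. Then
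\begin{equation*}
  A_{s,t} - \bbM_{s,t} = \int_s^t \mu_{s,u} \dd D_u^\top + \int_s^t \mathrm{d} D_u \, M_{u,t}^\top - \frac12 \langle M \rangle_{s,t}.
\end{equation*}
Since $\mu$ is bounded, and $D$ and $\langle M \rangle$ have deterministic Lipschitz constants, this has norm at most $C(t-s)$ when $t - s \leq 1$. Hence
\begin{equation*}
  \Lambda_k \leq C (1 + \zeta_k^4), \qquad \text{where} \quad \zeta_k := \|M\|_{p,[k,k+1]} + \|\bbM\|_{p/2,[k,k+1]}^{1/2}.
\end{equation*}
The enhanced Burkholder--Davis--Gundy inequality \cite[Theorem~14.12]{FV10} gives $\E[\zeta_0^8] \leq C \, \E[(\tr \langle M \rangle_1)^4]$ for every continuous local martingale $M$ starting at zero. Applying it to $1_E M_{k,k+\cdot}$, for $E \in \mathcal{F}_k$, we get $\E[\Lambda_k^2 \,|\, \mathcal{F}_k] \leq C$. So the variables $\E[\Lambda_k \,|\, \mathcal{F}_k]$ are uniformly bounded, and the martingale differences $\Lambda_k - \E[\Lambda_k \,|\, \mathcal{F}_k]$ are bounded in $L^2$. The averages of the latter tend to zero almost surely, which proves the claim.

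(ii) By \eqref{eq:ratio}, $V^{\pi^m}/\widehat V$ is a positive local martingale, so almost every one of its paths is bounded on $[0,\infty)$. Using $b \in C^{2+\alpha,K}$ and (i), we obtain
\begin{equation*}
  \log \widehat V_T \leq \log V^*_T = \log V^{\pi^m}_T + o(T) \leq \log \widehat V_T + o(T).
\end{equation*}
Now apply \eqref{eq:Lhat}.
\end{proof}

\appendix

\section{Priors on square integrable functions}\label{sec:L2}

Part (i) of \cite[Theorem~5.4]{ACLP23} concerns the portfolios $\pi^F = \Pi(F(\mu))$ with $F \in L^2(\rho)$. These need not be controlled, so Proposition~\ref{prop:mixture} does not apply to them. For completeness we prove this part by It\^o calculus, without the identity \eqref{eq:intro mixture} and without the integrable lower bound on $\frac1T \log V^{\pi^m}_T$ assumed in \cite{ACLP23}. Nothing above depends on it. As the definition \eqref{eq:universal} requires, we use versions of $F(\mu)$ and $V^F$ which are jointly measurable in $F$.

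\begin{proposition}
In the model of Section~\ref{sec:diffusion}, let $\mu$ be stationary and ergodic with marginal law $\rho$. Let $m$ be a probability measure on $L^2(\rho;\R^d)$ whose support contains $b$. Suppose that $\pi^m$ is defined, in the sense that the integrals in \eqref{eq:universal} converge absolutely $\mathrm{d}t \otimes \mathbb{P}$-almost everywhere. Then $\frac1T \log V^{\pi^m}_T \to \widehat L$ almost surely.
\end{proposition}

\begin{proof}
Put $Z^F := V^F/\widehat V$ and $Z := \int Z^F m(\mathrm{d}F)$. The integrands in \eqref{eq:ratio} for $\pi^F$ and for $\pi^m$ are
\begin{equation*}
  h^F = \big( \sqrt{c} \, (F - b) \big)(\mu) \qquad \text{and} \qquad h = \frac1Z \int Z^F h^F \, m(\mathrm{d}F).
\end{equation*}
By \eqref{eq:ratio}, \eqref{eq:Lhat} and the strong law, it suffices to show that $\int_0^T |h|^2 \dd t$ is finite and $o(T)$.

\emph{Step 1.} By the ergodic theorem, the strong law and Fubini's theorem, almost surely
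\begin{equation*}
  \frac1T \log Z^F_T \longrightarrow -\frac12 \|\sqrt{c} \, (F - b)\|_{L^2(\rho)}^2 \qquad \text{for $m$-almost every } F.
\end{equation*}
For each $\varepsilon > 0$ the limit exceeds $-\varepsilon$ on a neighbourhood of $b$, which has positive mass. Fatou's lemma, used much as in \cite[Lemma~5.6]{ACLP23}, gives $e^{\varepsilon T} Z_T \to \infty$. Thus $\liminf_T \frac1T \log Z_T \geq 0$.

\emph{Step 2.} The concave functions $\phi_n(z) = nz/(n+z)$ satisfy $\phi_n(z) \uparrow z$ and $\phi_n'(z) \uparrow 1$, and both $\phi_n(z)$ and $z \phi_n'(z)$ are at most $n$. For $n$ so large that $\mathcal{B}_n := \{\|F\|_{L^2(\rho)} \leq n\}$ has positive mass, put
\begin{equation*}
  Y^n := \int_{\mathcal{B}_n} \phi_n(Z^F) \, m(\mathrm{d}F), \qquad h^n := \frac{1}{Y^n} \int_{\mathcal{B}_n} \phi_n'(Z^F) Z^F h^F \, m(\mathrm{d}F).
\end{equation*}
Then $Y^n$ is continuous and positive, $Y^n_0 \leq 1$, $Y^n \uparrow Z$, and $h^n \to h$ almost everywhere. By stationarity, $\E \int_0^T |h^F|^2 \dd t$ is bounded on $\mathcal{B}_n$. So It\^o's formula and the stochastic Fubini theorem for square integrable integrands \cite[Theorem~IV.65]{Pro04} show that $Y^n - \int Y^n \dd N^n$ is nonincreasing, where $N^n := \int h^n \cdot \mathrm{d}B$. It\^o's formula for $\log Y^n$ gives $Y^n \leq \exp(N^n - \frac12 \langle N^n \rangle)$, that is,
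\begin{equation*}
  Y^n \exp \big( \tfrac14 \langle N^n \rangle \big) \leq \Big( \exp \big( \tfrac12 N^n - \tfrac18 \langle N^n \rangle \big) \Big)^2.
\end{equation*}
The right-hand side is the square of a positive local martingale starting at $1$. Hence the supremum over time of the left-hand side exceeds $a > 0$ with probability at most $a^{-1/2}$. Letting $n \to \infty$ and using Fatou's lemma, we find that
\begin{equation*}
  \xi := \sup_{T \geq 0} Z_T \exp \Big( \frac14 \int_0^T |h|^2 \dd t \Big) < \infty \qquad \text{a.s.}
\end{equation*}
Therefore $\int_0^T |h|^2 \dd t \leq 4 \log \xi - 4 \log Z_T$, and Step~1 completes the proof.
\end{proof}

\end{document}
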